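\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bC}{\mathbf C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\osc}{\operatorname*{osc}}

\title[Density two at infinity]{A short classification of minimal surfaces of density two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal surfaces, quadratic area growth, Steiner symmetrization, two-point maximum principle, catenoid, Scherk surfaces}

\begin{document}
\begin{abstract}
We give a shorter proof of Bi's theorem that catenoids and singly periodic Scherk surfaces are the only connected, properly embedded minimal surfaces in $\R^3$ with the area growth of two planes.
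\end{abstract}
\maketitle

\section{Introduction}

Among properly embedded minimal surfaces in $\R^3$, the monotonicity formula characterizes planes as those of density one at infinity. The next possible density is two, and Bi~\cite{Bi} has determined the surfaces that attain it. We give a new proof of his result.

\begin{theorem}\label{thm:main}
If a connected, properly embedded minimal surface $M\subset\R^3$ without boundary satisfies
\[
\lim_{R\to\infty}\frac{\mathcal H^2(M\cap B_R)}{\pi R^2}=2,
\]
then it is a catenoid or a singly periodic Scherk surface.
\end{theorem}

The statement was conjectured by Meeks~\cite{Meeks}. Before~\cite{Bi}, it was known for finite total curvature by Schoen~\cite{Schoen}, and for an infinite symmetry group by Meeks and Wolf~\cite{MW}. Bi treats transverse and double tangent planes separately. In each case he derives precise asymptotics and then applies Alexandrov reflection. We obtain the reflection symmetry in both cases by one argument, which needs no rate of convergence to a cone. No result of~\cite{Bi} is assumed.

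Let $\Omega$ be one side of $M$. In Section~\ref{sec:angle} we show that, wherever $M$ resembles two planes, their angle is close to one fixed number. The main step is a lower bound for the length of a spherical section of $M$.

In Section~\ref{sec:reflection} we write the vertical sections of $\Omega$ as unions of intervals $(u_i^-,u_i^+)$ and put
\[
m_i=\frac{u_i^++u_i^-}2,\qquad
J_i=\frac{\nabla u_i^+}{\sqrt{1+|\nabla u_i^+|^2}}+\frac{\nabla u_i^-}{\sqrt{1+|\nabla u_i^-|^2}}.
\]
Whatever the topology of $M$, these satisfy
\[
\sum_i\int\varphi^2|J_i|^2\le16\sum_i\int m_i^2|\nabla\varphi|^2 .
\]
The energy $R^{-2}\sum_i\int_{D_R}|J_i|^2$ measures only the asymmetry of $M$. It is small for large $R$, and we prove that it decreases with $R$ if the vertical direction is allowed to tilt. Hence it vanishes, and $M$ consists of two graphs exchanged by a reflection.

If the angle is positive, both sides of $M$ provide a mirror. Each quarter of $M$ is then mapped onto a half-plane by a holomorphic function $w=z+is$. In Section~\ref{sec:scherk} we observe that
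\[
\log\frac{|p-p'|}{|w(p)-w(p')|}
\]
is subharmonic on the complex curve $\{N(p)=N(p')\}$. The maximum principle gives a period, and $M$ is a Scherk surface. This replaces the integral identities and cutoff estimates of~\cite[Sections~5.2--5.4]{Bi}.

If the angle is zero, we pass in Section~\ref{sec:catenoid} to a harmonic function in the plane. Almost linear growth of this function is excluded by the sign of one derivative, which takes the place of~\cite[Section~7]{Bi}. It follows that $M$ is a catenoid.

Several ideas are taken from~\cite{Bi} and are proved here in the form we need. They are the compactness statement of Section~\ref{sec:limits}, the decay of the deficit and the choice of a slice by a maximal function in Section~\ref{sec:angle}, and the coordinate $w$ together with the attention to points with equal normals. In Section~\ref{sec:catenoid} we follow Bi in using Traizet's correspondence~\cite{Traizet} and Delort's convergence argument~\cite{Delort}. The alternative between two growth rates is also his, as is the concluding argument with a separating line and the isoperimetric inequality.

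The inequality for the midpoints is an infinitesimal form of Brock's continuous Steiner symmetrization~\cite{Brock}, and the $m_i$ are related to the Alexandrov function of~\cite{KKS}. Radial projection is used as in~\cite{EWW}. Sums of minimal surfaces along equal normals come from~\cite{RT}. For another two-point maximum principle on minimal surfaces, see~\cite{Brendle}.

\subsection*{AI disclosure}
The arguments and the text of this paper were produced by a language model.

\section{Compactness and the density deficit}\label{sec:limits}

Let $\cM$ be the set of pairs $(M,\Omega)$, where $M$ is as in Theorem~\ref{thm:main} and $\Omega$ is one of the two components of $\R^3\setminus M$. We often omit $\Omega$. Write $X=(x,y,z)$, let $N$ be the outer normal of $\Omega$, and let $A$ be the second fundamental form. The deficit
\[
e(p,r)=2-\frac{\mathcal H^2(M\cap B_r(p))}{\pi r^2}
\]
is nonnegative, and the monotonicity formula~\cite{Simon} reads
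\begin{equation}\label{eq:mon}
e(p,r)-e(p,t)=\frac1\pi\int_{M\cap B_t(p)\setminus B_r(p)}\frac{((X-p)\cdot N)^2}{|X-p|^4}.
\end{equation}

Since $M$ is connected and analytic, an isometry that maps an open piece of $M$ into $M$ preserves $M$. The Gauss map is open, and neither $(X-p)\cdot N$ nor $v\cdot N$, with $v\ne0$, vanishes on an open subset of $M$. In particular, the equation $e(p,\rho(p))=1/2$ defines a positive continuous function $\rho$ on $\R^3$.

Convergence of pairs means varifold convergence of the surfaces and $L^1_{\rm loc}$ convergence of the sides. We use two general theorems. By Allard~\cite{Allard}, a limit of stationary integral varifolds is stationary and integral. The supports converge locally in Hausdorff distance, and the limit and the convergence are smooth near points of density one. By White~\cite[Theorem~1.1]{White}, if the varifolds have no boundary mod $2$, their chains mod $2$ converge to the chain of the limit. Thus a limit of sides is bounded by the part of the limit varifold with odd multiplicity.

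\begin{lemma}\label{lem:compact}
Every sequence in $\cM$ has a subsequence that converges either smoothly to an element of $\cM$, or to a sum of at most two planes.
\end{lemma}
\begin{proof}
Let $V\neq0$ be a stationary integral varifold with no boundary mod $2$ and with area ratios at most two. Tangent cones inherit these properties. By monotonicity, $V$ is a cone about any point of density two.

Suppose that $V$ is a cone. Its tangent cones away from the vertex consist of two or four half-planes. If four occur, $V$ is a cone about two points, so it consists of four half-planes itself. Their conormals sum to zero and hence form two opposite pairs. Otherwise the link of $V$ is a union of disjoint great circles. Thus every cone is a sum of one or two planes.

A general $V$ is therefore a sum of two planes or has density one everywhere, in which case it is smooth. Each component is then a plane or has density two at infinity, and in the latter case it is the only component.
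\end{proof}

Two consequences will be used repeatedly. If $e_j(0,1)\to0$, every limit is a sum of two planes through $0$, by \eqref{eq:mon}. Also, no limit has density at infinity in $[3/2,2)$, so
\begin{equation}\label{eq:uniform}
e(p,\Lambda\rho(p))\longrightarrow0\quad\text{as }\Lambda\to\infty,\text{ uniformly in $M\in\cM$ and $p\in\R^3$.}
\end{equation}

\section{The angle between the planes}\label{sec:angle}

Let $f(p,r)$ be the fraction of the area of $\partial B_r(p)$ that lies in $\Omega$.

\begin{theorem}\label{thm:angle}
For every $b>0$ there is $\varepsilon>0$ such that, if $M\in\cM$ and $e(p,r)\le\varepsilon$, then $|f(p,t)-f(p,r)|\le b$ for all $t\ge r$.
\end{theorem}

The divergence theorem for $(X-p)/|X-p|^3$ on $\Omega$, together with \eqref{eq:mon}, gives
\begin{equation}\label{eq:step}
|f(p,t)-f(p,r)|\le Ce(p,r)^{1/2}\qquad\text{for }r\le t\le4r.
\end{equation}
We shall make these errors summable.

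\subsection{The four sheets on a sphere}

\begin{lemma}\label{lem:descent}
Let $M_j\in\cM$ converge to a pair $\bC$ of distinct planes containing $\R e_3$. Suppose that $0<\delta_j\to0$ and
\begin{equation}\label{eq:slice}
\int_{M_j\cap\{||X|-1|<t\}}(X\cdot N)^2\le\delta_jt\qquad\text{for }0<t<1/4.
\end{equation}
There are $L,t_0>0$ and points $P_j\in S^2$ with $P_j\to e_3$ such that the following holds for large $j$ and $L\delta_j\le t\le t_0$. Every loop in $S^2\cap\{t/2<|X-P_j|<2t\}$ that winds once about $P_j$ meets $M_j$ at least four times.
\end{lemma}
\begin{proof}
Fix a small neighborhood $\mathcal N$ of $\bC$ among pairs of planes, and then a small $\gamma>0$. Omit $j$. Let $P\in S^2$, and let $\bC'$ be a pair of planes containing $\R P$. Say that $M$ follows $\bC'$ at $(P,t)$ if, in $B_{10t}(P)$ and outside the tube of radius $\gamma t$ about $\R P$, it consists of four graphs over the half-planes of $\bC'$, with height at most $\gamma t$ and slope at most $\gamma$.

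Suppose that $M$ follows $\bC'\in\mathcal N$ at $(P,t)$, where $L\delta\le t\le t_0$. We claim that, for small $t_0$ and large $L$, it follows some $\bC''$ at $(P',t/2)$, with $|P'-P|\le C\gamma t$. By \eqref{eq:slice},
\[
t^{-2}\int_{M\cap B_t(P)}(P\cdot N)^2\le C(L^{-1}+t_0^2).
\]
If the right side tends to zero, a limit of $t^{-1}(M-P)$ is tangent to a fixed direction in $B_1$. By Lemma~\ref{lem:compact} it consists of two planes parallel to this direction, within $C\gamma$ of $\bC'$. The convergence is smooth away from their intersection, which proves the claim.

Next, $X\cdot N$ is a Jacobi field and $|\nabla(X\cdot N)|=|A||X^T|/\sqrt2$. On the part of the four graphs in $B_{5t}(P)$ at distance at least $t/4$ from $\R P$, interior estimates and \eqref{eq:slice} therefore give
\begin{equation}\label{eq:curv}
t|A|\le C(\delta/t)^{1/2}.
\end{equation}

Start from $\bC$ at $(e_3,t_0)$, and apply the claim with $t=2^{-l}t_0$ as long as $t\ge L\delta$. The regions in \eqref{eq:curv} overlap for consecutive $l$. Summing \eqref{eq:curv}, we see that the normal of each sheet changes by at most $CL^{-1/2}$ in total. All the pairs of planes thus stay in $\mathcal N$, and the induction continues.

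Let $P_j$ be the last center. It is within $C\gamma t$ of the center at scale $t$, so a loop as in the statement crosses four disjoint graphs. Finally $P_j\to e_3$, because $M_j$ converges smoothly away from $\R e_3$.
\end{proof}

\subsection{Decay of the deficit}

\begin{proposition}\label{prop:deficit}
For every $b>0$ there are $\varepsilon>0$ and $q<1$ such that $e(0,4)\le q\,e(0,1)$ whenever $e(0,1)\le\varepsilon$ and $b\le f(0,1)\le1-b$.
\end{proposition}
\begin{proof}
Consider a sequence with $e(0,1)\to0$ and $b\le f(0,1)\le1-b$, and put $\delta=e(0,1)-e(0,4)>0$. It suffices to prove $e(0,4)\le C\delta$ along a subsequence. By \eqref{eq:step}, we may assume that the limit consists of two distinct planes through $\R e_3$. Let $n_1,n_2$ be their normals.

By \eqref{eq:mon}, the weak $(1,1)$ maximal inequality and Sard's theorem, there is $R\in(2,3)$ such that $R^{-1}M$ is transverse to $S^2$ and satisfies \eqref{eq:slice} with $C\delta$ in place of $\delta_j$. Put $\Gamma=R^{-1}M\cap S^2$, so that $\int_\Gamma(X\cdot N)^2\le C\delta$. The outer conormal $\nu$ satisfies
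\[
\int_\Gamma\nu=0,\qquad\int_\Gamma X\cdot\nu=4\pi-2\pi e(0,R),\qquad\tfrac12|X-\nu|^2=1-X\cdot\nu\le(X\cdot N)^2.
\]
Hence
\begin{equation}\label{eq:length}
|\Gamma|\le4\pi-2\pi e(0,4)+C\delta,\qquad\Big|\int_\Gamma X\Big|\le C\delta^{1/2}.
\end{equation}
In particular $\Gamma$ converges to the two great circles with no concentration of length at the poles.

Lemma~\ref{lem:descent} gives points $P\to e_3$ and $P'\to-e_3$. Put $a=(P+P')/2$, and project $\Gamma$ radially onto the unit sphere about $a$. The images of $P$ and $P'$ are antipodal. Every circle of latitude at distance at least $C\delta$ from both meets the projected curve four times or more. Near the poles this is Lemma~\ref{lem:descent}, and elsewhere it follows from smooth convergence. The projected length is therefore at least $4\pi-C\delta$.

If $T$ is the unit tangent of $\Gamma$, the projection multiplies arclength by
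\[
\frac{|T\times(X-a)|}{|X-a|^2}=1+a\cdot X+\frac{3(a\cdot X)^2-(a\cdot T)^2-|a|^2}2+O(|a|^3).
\]
On the great circle normal to $n_i$, the quadratic term has mean $-(a\cdot n_i)^2/2$. Since $a\perp P-P'$ and $P-P'\to2e_3$, we have $\sum_i(a\cdot n_i)^2\ge c|a|^2$. Thus \eqref{eq:length} gives
\[
4\pi-C\delta\le|\Gamma|+C|a|\delta^{1/2}-c|a|^2\le4\pi-2\pi e(0,4)+C\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
Consider a run of consecutive integers $l\ge0$ with $f(p,4^lr)\in[b/4,1-b/4]$. Along it, $e(p,4^lr)$ decays geometrically by Proposition~\ref{prop:deficit}. By \eqref{eq:step}, $f$ varies by at most $C_b\varepsilon^{1/2}$ on the whole run, and by at most $C\varepsilon^{1/2}$ in any single step. For small $\varepsilon$, $f$ therefore cannot cross a subinterval of $[b/4,1-b/4]$ of length $b/2$.
\end{proof}

It follows that $f(p,t)$ has a limit as $t\to\infty$. This is the volume density of $\Omega$ at infinity, so it does not depend on $p$. For $0\le k<\infty$, let $\cM_k$ consist of the pairs for which it equals $\frac2\pi\arctan k$. Let $\bC_k$ be the sum of the planes $z=\pm ky$, with the side $\{|z|<k|y|\}$. Theorem~\ref{thm:angle} and \eqref{eq:uniform} give the following statement.

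\begin{corollary}\label{cor:cone}
If $M_j\in\cM_k$ converge and $\rho_j(0)$ is bounded, then every tangent cone at infinity of the limit is a rotation of $\bC_k$. In particular, a limit in $\cM$ belongs to $\cM_k$.
\end{corollary}

\section{Midpoints and reflection symmetry}\label{sec:reflection}

Fix $k$. We call the rotations of $\bC_k$ about the $z$-axis \emph{upright}. Write $\xi=\Pi(X)=(x,y)$, and let $D_r(\xi)$ be the open disk in $\R^2$.

\begin{theorem}\label{thm:mirror}
After a rigid motion, every $(M,\Omega)\in\cM_k$ is symmetric about $z=0$, has $N_z>0$ where $z>0$, and has only upright tangent cones at infinity. It meets $z=0$ orthogonally along the boundaries of a nonempty, locally finite family of disjoint, compact, strictly convex sets. The surface $M\cap\{z>0\}$ is a graph over the complement of their union.
\end{theorem}

We call these convex sets the \emph{holes}.

\subsection{An inequality for the midpoints}

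Let $D$ be a disk and $B$ a ball such that $\overline\Omega\cap\overline B\cap\Pi^{-1}(\overline D)$ lies in the concentric ball $\frac14B$. We consider only the parts of $M$ and $\Omega$ in $B$. Over a regular value of $\Pi|_M$, the section of $\Omega$ is a finite union of intervals $(u_i^-,u_i^+)$. Put
\[
G(v)=\frac v{\sqrt{1+|v|^2}},\qquad m_i=\frac{u_i^++u_i^-}2,\qquad J_i=G(\nabla u_i^+)+G(\nabla u_i^-),
\]
and $|J|^2=\sum_i|J_i|^2$. For almost every $X\in M$, let $c(X)\in\R^3$ be the midpoint of the interval ending at $X$, and put $m=c\cdot e_3$. Since $G$ is an odd gradient with $0<dG\le I$,
\begin{equation}\label{eq:coercive}
J_i\cdot\nabla m_i\ge\tfrac12|J_i|^2.
\end{equation}
If $J_i=0$ on a disk, then $m_i$ is constant there, and $z=m_i$ is a plane of symmetry of $M$.

\begin{lemma}\label{lem:steiner}
If $0\le\varphi\in C_c^\infty(D)$ and $\chi$ is Lipschitz and nondecreasing, then
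\[
\sum_i\int J_i\cdot\nabla\big(\varphi\,\chi(m_i)\big)\le0,
\]
where the integral is taken over the regular values.
\end{lemma}
\begin{proof}
The critical values form a subanalytic set of dimension at most one, and hence locally a finite union of points and analytic arcs~\cite{BM}. On its complement, the number of sheets is locally bounded, $J_i$ is bounded and divergence free, and $\nabla m_i$ is integrable because the area is finite. The integral thus equals a sum of boundary integrals over the two sides of each arc.

Discard finitely many further points, and fix a point of an arc. Near each point of $M$ above it, the projection has the form $(t,s)\mapsto(t,\pm s^l)$. If $l$ is odd, one sheet continues across the arc, with $G(\nabla u)$ continuous. If $l$ is even, two sheets on the same side meet in a fold.

Fix a side, let $\nu$ be its outer normal, and let $F\in[-1,1]$ denote the limit of $G(\nabla u)\cdot\nu$ on a sheet. At a fold, $F=-1$ on the upper sheet and $F=1$ on the lower one. An interval that shrinks to a point therefore contributes nothing.

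The other intervals merge, across folds, into intervals bounded by two continuing sheets. Consider one merged interval, with fluxes $F^\pm$ at its ends. Let $\chi_*$ be the value of $\chi$ at its midpoint, and let $\chi^-\le\chi_*\le\chi^+$ be the values at the midpoints of its lowest and highest parts. The terms from the folds telescope, so the contribution is $\varphi$ times
\[
\chi^+(F^+-1)+\chi^-(F^-+1)\le\chi_*(F^++F^-).
\]
The right side cancels with the corresponding term from the other side of the arc.
\end{proof}

Taking $\chi=\pm1$ gives $\operatorname{div}\sum_iJ_i=0$. Taking $\chi(t)=t-a$, with $\varphi^2$ in place of $\varphi$, and using \eqref{eq:coercive} gives, for every $a\in\R$,
\begin{equation}\label{eq:cacc}
\int\varphi^2|J|^2\le16\sum_i\int(m_i-a)^2|\nabla\varphi|^2\le16\int_M(m-a)^2\,|\nabla\varphi|^2\circ\Pi.
\end{equation}

\begin{corollary}\label{cor:max}
Let $\gamma\subset D$ be a Jordan curve of regular values over which there is exactly one interval. Then $\min_\gamma m\le m_i\le\max_\gamma m$ inside $\gamma$.
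\end{corollary}
\begin{proof}
Let $a>\max_\gamma m$. Apply Lemma~\ref{lem:steiner} with $\chi(t)=(t-a)_+$, and with $\varphi$ equal to one inside $\gamma$ and cut off in a thin collar. Then $J_i=0$ wherever $m_i>a$ inside $\gamma$. If this set is nonempty, $M$ has a horizontal mirror above height $a$. The reflection permutes the two points of $M\cap B$ over a point of $\gamma$, so their midpoint lies above $a$, a contradiction. The lower bound is proved in the same way.
\end{proof}

We also record the identity
\begin{equation}\label{eq:slopes}
\sum_i\int\varphi J_i=-\int_M(\varphi\circ\Pi)\,N_z\,\Pi(N).
\end{equation}
The integral of the number of intervals is bounded by the area. Hence, if surfaces converge to two nonvertical planes and $\int_D|J|^2\to0$, the two planes have opposite slopes.

\subsection{Surfaces with zero energy}

Put $\kappa=k+1$, and fix a rotation invariant metric for the convergence of pairs. We say that $M$ is \emph{nearly upright at $(p,t)$} if $t^{-1}(M-p)$ has distance at most $\eta$ from the set of upright cones. Here $\eta>0$ is fixed so small that this implies
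\begin{equation}\label{eq:upright}
\overline\Omega\cap\{t\le|X-p|\le10\kappa t\}\subset\{|z-z(p)|<\kappa|\Pi(X-p)|\}.
\end{equation}
When $p=0$ we can then take $D=D_t$ and $B=B_{10\kappa t}$, and define
\[
E(t)=t^{-2}\int_{D_t}|J|^2.
\]

\begin{lemma}\label{lem:zero}
Suppose that $M\in\cM_k$ is nearly upright at $(0,t)$, with $E(t)=0$, for all large $t$. Then a vertical translate of $M$ has the properties listed in Theorem~\ref{thm:mirror}.
\end{lemma}
\begin{proof}
The tangent cones are upright by Corollary~\ref{cor:cone} and \eqref{eq:slopes}. Each plane $z=m_i$ is a mirror. Two such mirrors would give a vertical period, contrary to \eqref{eq:upright}. We may thus assume that all $m_i$ vanish. Then $N_z\ge0$ where $z>0$, and the inequality is strict because $N$ is open.

By symmetry, the tangent plane at a point with $z=0$ is vertical, since a horizontal one would force $M$ to be flat. Thus $M^+=M\cap\{z\ge0\}$ is a connected surface with nonempty boundary, and $\Pi$ embeds it properly in the plane. On $M^+$ the Jacobi field $N_z$ is superharmonic, so Hopf's lemma gives $\partial_zN_z>0$ on $\partial M^+$. By minimality, the curvature vector of $\partial M^+$ is a positive multiple of $N$. The holes are therefore strictly convex.

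It remains to prove that they are bounded. Since $z$ is harmonic,
\[
\int_{\partial M^+}\varphi=-\int_{M^+}\nabla z\cdot\nabla\varphi\qquad\text{for }\varphi\in C_c^\infty(\R^3).
\]
Along a sequence of dilations converging to $\bC_k$, the length measure of $\partial M^+$ consequently tends to $2k/\sqrt{1+k^2}$ times the length measure of the $x$-axis. The two ends of the boundary of an unbounded hole would converge to two rays. As $2k/\sqrt{1+k^2}<2$, these would be opposite halves of the axis. The hole would then contain a line, contrary to strict convexity.
\end{proof}

\subsection{Decay of the energy}

A superscript $n$ indicates that the unit vector $n$ is used as the vertical direction. In particular, $m^n=c^n\cdot n$.

\begin{proposition}\label{prop:decay}
There are $\theta\in(0,1)$, $\varepsilon>0$ and $C$ with the following property. Let $M\in\cM_k$ be nearly upright at $(0,1)$, with $e(0,1)\le\varepsilon$ and $E(1)\le\varepsilon$. Then there is $n$ such that $M$ is nearly upright with respect to $n$ at $(0,t)$ for $\theta\le t\le1$, and
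\[
|n-e_3|\le CE(1)^{1/2},\qquad E^n(\theta)\le E(1)/4.
\]
\end{proposition}

It suffices to prove the conclusion for infinitely many terms of any sequence of such surfaces with $e(0,1)\to0$ and $E:=E(1)\to0$, where $\theta$ and $C$ depend only on $k$. Fix such a sequence and omit its index. By Corollary~\ref{cor:cone} and \eqref{eq:slopes}, we may assume that $M\to\bC_k$. We may also assume $E>0$, since otherwise $n=e_3$ works.

Call $\xi\in\overline D_{1/2}$ \emph{good} if, over some $D_s(\xi)$, the surface consists of two graphs with slopes less than $\kappa$ whose vertical distance at $\xi$ is less than $5\kappa s$. The other points are \emph{bad}, and form a compact set. If $k>0$, the bad points approach the $x$-axis.

\begin{lemma}\label{lem:bad}
Far enough along the sequence there are functions $h\ge0$ with $\int h^2\le CE$ such that each bad point is the center of a disk $D$ of radius $r$ with the following properties. The radii tend to zero uniformly.
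\begin{enumerate}
\item[(a)] $M$ meets $\Pi^{-1}(D)$, and its area over $9D$ is at most $Cr^2$. If $k=0$, then $\int_{M\cap\Pi^{-1}(D)}|\nabla z|^2\ge r^2/C$.
\item[(b)] The oscillation of $m$ on $M\cap\Pi^{-1}(9D)$ is at most $Cr\inf_{3D}h$.
\item[(c)] If $|n-e_3|\le1/C$, then $|c^n-c|\le Cr(\inf_{3D}h+|n-e_3|)$ on $M\cap\Pi^{-1}(3D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1. Choice of the radius.} Let $\xi$ be bad, and let $p$ minimize $\rho$ on $\{\xi\}\times[-1/2,1/2]$. Fix a large $\Lambda$. Let $r$ be the least number $r\ge\Lambda\rho(p)$ such that $M$ is nearly upright at $(p,t)$ for all $t\in[r,2]$.

The point $(\xi,0)$ approaches the set where $\bC_k$ has density two. Hence $\rho(p)\to0$, and $p$ approaches this set as well. Since $\bC_k$ is invariant under translations along the set, $r$ is defined and tends to zero uniformly. By \eqref{eq:upright},
\begin{equation}\label{eq:confine}
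\overline\Omega\cap B_{10\kappa}\setminus B_r(p)\subset\{|z-z(p)|<\kappa|\Pi(X)-\xi|\}.
\end{equation}
This and $r\ge\rho(p)$ give the first sentence of (a).

\emph{Step 2. No limit $V$ of $r^{-1}(M-p)$ consists of two planes with opposite slopes.} Suppose otherwise. By Corollary~\ref{cor:cone}, the tangent cone of $V$ at infinity is upright. By \eqref{eq:uniform}, if $\Lambda$ is large, both planes pass so close to $0$ that $V$ is within $\eta/2$ of this cone. The minimality of $r$ then forces $r=\Lambda\rho(p)$ eventually.

By the choice of $p$, the rescaled functions $\rho$ are at least $1/\Lambda$ on the $z$-axis, so $V$ has no point of density two there. The convergence is therefore smooth over a disk about $0$. Its radius can be taken to be half the distance to the projected intersection of the planes if $k>0$, and is arbitrary if $k=0$. In view of \eqref{eq:confine}, $\xi$ is good, a contradiction.

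If $k=0$ and the last assertion of (a) failed, some limit would be horizontal in $B_1$. It would consist of two horizontal planes, which we have just excluded.

\emph{Step 3. The oscillation.} Let $\omega$ be the sum of the oscillation in (b) and the supremum of $|c^n-c|$ in (c). For $n$ near $e_3$, \eqref{eq:confine} gives $\omega\le Cr$. We claim that there is $L\ge3$ such that, far enough along the sequence,
\begin{equation}\label{eq:local}
\omega\le L\Big(\frac1r\int_{LD}|J|+r|n-e_3|\Big)\quad\text{if }\ \frac1{r^2}\int_{LD}|J|^2\le\frac1L\ \text{ and }\ |n-e_3|\le\frac1L.
\end{equation}

Otherwise choose counterexamples with $L\to\infty$ and $Lr\to0$, and rescale so that $p=0$ and $r=1$. By \eqref{eq:slopes} and Step~2, a subsequence converges smoothly to some $V\in\cM_k$. This limit satisfies the hypotheses of Lemma~\ref{lem:zero}. Its holes are compact and locally finite, so some Jordan curve $\gamma$ avoids them and encloses $\overline D_{10}$.

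Over a fixed neighborhood of $\gamma$, the surfaces consist of two smoothly convergent graphs. There
\begin{equation}\label{eq:linear}
J=\mathsf A\nabla m,\qquad\operatorname{div}J=0,\qquad\mathsf A=2\int_0^1dG\big(t\nabla u^+-(1-t)\nabla u^-\big)\,dt,
\end{equation}
so interior estimates give $\osc_\gamma m\le C\int_{D_L}|J|$. Corollary~\ref{cor:max} extends this bound to all midpoints inside $\gamma$.

The lines parallel to $n$ through the upper curve over $\gamma$ also meet the surface exactly twice, and transversely. Their midpoints differ from the vertical ones by $O(|n-e_3|)$, and they enclose the part of the surface over $D_9$. Corollary~\ref{cor:max} in the direction $n$ thus gives $|m^n-m|\le C(\osc_\gamma m+|n-e_3|)$ on that part. Since $c^n=X+(m^n-X\cdot n)n$, we obtain \eqref{eq:local} with a fixed constant in front. This contradiction proves the claim.

Let $\mathbf M$ be the uncentered maximal operator, extend $J$ by zero outside $D_1$, and set
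\[
h=\mathbf M|J|+\mathbf 1_{\{\mathbf M(|J|^2)>1/(\pi L^3)\}}.
\]
The maximal inequalities give $\int h^2\le CE$. Properties (b) and (c) follow from \eqref{eq:local} when its energy hypothesis holds, and from $\omega\le Cr$ when it does not.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
\emph{Step 1. Convergence of the midpoints.} By Vitali's lemma, choose finitely many disjoint disks $D^l$ from Lemma~\ref{lem:bad}, with nonincreasing radii $r_l$, such that $Z=\bigcup_l3D^l$ contains the bad points. Then $\sum r_l^2\to0$. For $k>0$ this holds because the disks approach a line, and for $k=0$ it follows from (a).

Let $b_l$ be a value of $m$ over $D^l$. On $D_{1/2}$, define $\widetilde m=m$ outside $Z$, and $\widetilde m=b_l$ on $3D^l\setminus\bigcup_{i<l}3D^i$. By (b), its jumps across $\partial(3D^l)$, outside the earlier disks, are at most $Cr_l\inf_{D^l}h$. Thus its distributional gradient is $\mathbf 1_{Z^c}\nabla m+\sigma$, where
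\[
\int_{Z^c}|\nabla m|^2\le C_kE,\qquad|\sigma|(D_{1/2})\le C\sum_l\int_{D^l}h=o(E^{1/2}).
\]
The first estimate uses \eqref{eq:linear} and the slope bound at good points. On a square $Q$ of side $t$, the Sobolev--Poincar\'e inequality for functions of bounded variation gives
\[
\inf_a\int_Q|\widetilde m-a|^2\le Ct^2\int_{Q\setminus Z}|\nabla m|^2+C|\sigma|(Q)^2.
\]
Sum this over fine grids. For suitable constants $a$, a subsequence of $E^{-1/2}(\widetilde m-a)$ then converges in $L^2_{\rm loc}(D_{1/2})$ to a function $v$ with $\int|\nabla v|^2\le C_k$.

Let $X\in M$ lie over $3D^l$, and let $\xi\in D^l$. Applying (b) to the first $D^i$ with $\xi\in3D^i$ gives $|m(X)-\widetilde m(\xi)|\le Cr_1h(\xi)$. Once $v$ is known to be continuous, averaging over $\xi\in D^l$ and using (a) yields
\begin{equation}\label{eq:limit}
\int_{M\cap\Pi^{-1}(D_{1/4})}|m-a-E^{1/2}v\circ\Pi|^2=o(E).
\end{equation}

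\emph{Step 2. The limit equation.} The area of $M$ over $Z$ tends to zero, so $\sum_i\int_Z|J_i|=o(E^{1/2})$. Outside $Z$, the matrix $\mathsf A$ in \eqref{eq:linear} is bounded and converges in measure to $2\,dG(0,k)$. Passing to the limit in $\operatorname{div}\sum_iJ_i=0$, we find
\[
(1+k^2)v_{xx}+v_{yy}=0.
\]
Hence $v$ is smooth, and $|\nabla v|+|\nabla^2v|\le C_k$ on $D_{1/4}$.

\emph{Step 3. The new direction.} Define $\tau\in\R^2$ by
\[
\tau_1x+(1+k^2)\tau_2y=E^{1/2}\,\nabla v(0)\cdot\xi,
\]
and let $n$ be the unit vector in the direction $(-\tau,1)$. Then $c\cdot n=m-\tau\cdot\xi+O(E)$. We claim that
\begin{equation}\label{eq:tilt}
(c^n-c)\cdot n=-k^2\tau_2y+o(E^{1/2})\qquad\text{in }L^2(M\cap\Pi^{-1}(D_{1/4})).
\end{equation}
Over $Z$ this follows from (a) and (c), since $ky\to0$ there.

Over a good point, put $\ell=u^+-u^-=2k|y|+o(1)$. The line parallel to $n$ through one sheet meets the opposite sheet within $D_s(\xi)$. The left side of \eqref{eq:tilt} is therefore $\frac12\ell\,\tau\cdot\nabla u+O(E)$, where $\nabla u$ is the gradient of the opposite sheet at a point within $O(|\tau|\ell)$ of $\xi$. This proves \eqref{eq:tilt} if $k=0$. If $k>0$, we use in addition the smooth convergence away from $y=0$.

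By \eqref{eq:limit}, \eqref{eq:tilt} and Taylor's formula, for $\theta<1/12$ there are constants $a'$ with
\[
\int_{M\cap\Pi^{-1}(D_{3\theta})}(m^n-a')^2\le(C_k\theta^6+o(1))E.
\]
Now \eqref{eq:cacc} in the direction $n$ gives $E^n(\theta)\le(C_k\theta^2+o(1))E$. Fix $\theta$ with $C_k\theta^2<1/4$. The surfaces are nearly upright with respect to $n$ at the required scales, because $M\to\bC_k$ and $n\to e_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Choose $R_0$ with $e(0,R_0)\le\varepsilon$, and put $R_l=\theta^{-l}R_0$. After a rotation, $R_j^{-1}M\to\bC_k$ along a subsequence. The midpoints of these surfaces tend to zero locally uniformly, so $E(R_j)\to0$ by \eqref{eq:cacc}.

Apply Proposition~\ref{prop:decay} repeatedly, starting from scale $R_j$. For each $l<j$ we obtain a direction $n$ with $|n-e_3|\le2CE(R_j)^{1/2}$ and $E^n(R_l)\le E(R_j)$, for which $M$ is nearly upright at the scales in $[R_l,R_{l+1}]$. Fix $l$ and let $j\to\infty$. The sheets over a regular value depend smoothly on the direction, so $E(R_l)=0$. Moreover, $M$ is nearly upright at $(0,t)$ for all $t\ge R_0$. Lemma~\ref{lem:zero} completes the proof.
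\end{proof}

\section{Equal normals and Scherk rigidity}\label{sec:scherk}

\begin{theorem}\label{thm:scherk}
If $M\in\cM_k$ with $k>0$, then $M$ is a singly periodic Scherk surface.
\end{theorem}

The other side of $M$ defines an element of $\cM_{1/k}$, so Theorem~\ref{thm:mirror} gives two mirrors. They are parallel to the two bisector planes of every tangent cone at infinity. Hence they are orthogonal, and the tangent cone $\bC$ is unique. Choose new coordinates in which the mirrors are $x=0$ and $y=0$, and $\bC$ is $\{|y|=k|x|\}$ with the side $\{|y|<k|x|\}$. Then
\begin{equation}\label{eq:signs}
\operatorname{sgn}N_x=-\operatorname{sgn}x,\qquad\operatorname{sgn}N_y=\operatorname{sgn}y.
\end{equation}
Let $\cS$ be the set of pairs in $\cM_k$ that have these two mirrors, satisfy \eqref{eq:signs}, and have tangent cone $\bC$. It is invariant under dilations and vertical translations.

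\begin{lemma}\label{lem:closed}
If $M_j\in\cS$ converge and $\rho_j(0)\le1$, the limit belongs to $\cS$ or equals $\bC$.
\end{lemma}
\begin{proof}
Only finitely many rotations of $\bC_k$ are invariant, with their side, under both reflections. By Corollary~\ref{cor:cone}, the distance from $t^{-1}M_j$ to this finite set tends to zero as $t\to\infty$, uniformly in $j$. By continuity in $t$, the nearby element is $\bC$. Thus the limit has tangent cone $\bC$. If it is a pair of planes, symmetry makes it equal to $\bC$. If it is smooth, \eqref{eq:signs} persists because its Gauss map is open.
\end{proof}

\subsection{The complex height function}

For $M\in\cS$, put $Q=M\cap\{x>0,\ y>0\}$. By \eqref{eq:signs}, the critical points of $z$ are the points of $M$ on the $z$-axis. Hopf's lemma for $N_y$ shows that $A\ne0$ there. Near such a point, $M$ is therefore a graph
\begin{equation}\label{eq:saddle}
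z=z_0+a(x^2-y^2)+O((x^2+y^2)^2),\qquad a\ne0.
\end{equation}

\begin{lemma}\label{lem:w}
For a suitable orientation, each $M\in\cS$ carries a holomorphic function $w=z+is$ which is conjugated by each reflection and maps $\overline Q$ bijectively onto $\{s\ge0\}$. If $M_j\in\cS$ converge to $\bC$, then $s_j-\sqrt{x^2+y^2}\to0$ uniformly on bounded parts of $\overline Q_j$.
\end{lemma}
\begin{proof}
The field $(N_y,-N_x,0)$ is tangent to the level curves of $z$, and both $x$ and $y$ increase along it in $Q$. Forward, each level curve in $Q$ is unbounded, and $x,y\to\infty$ because the tangent cone is $\bC$. Backward, it ends at a point of $\partial Q$. By \eqref{eq:signs}, $Q$ is a graph over the $(y,z)$-plane, so each level contains at most one such curve. It contains at least one, by smooth convergence to $\bC$ away from the axis. The projection of $Q$ to the $(y,z)$-plane thus meets every line $z=t$ in a half-line, and $Q$ is simply connected.

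Every point of $\partial Q$ is the end of a level curve. Off the axis the field points into $Q$, and on the axis we use \eqref{eq:saddle}. Hence $z$ maps the one-dimensional manifold $\partial Q$ bijectively, and so homeomorphically, onto $\R$.

The conormal along $\partial Q$ is horizontal. The harmonic conjugate $s$ of $z$ can therefore be chosen to vanish on $\partial Q$. It increases along each level curve at the rate $|\nabla z|$, which tends to one at infinity. This proves bijectivity, and Schwarz reflection extends $w$ to $M$.

Suppose that $M_j\to\bC$, and fix $d>0$. Let $p_t$ be the point at distance $d$ from the axis on the level curve $z=t$. By the coarea formula and the area bound, $\int_{t_0}^{t_0+d}s_j(p_t)\,dt\le Cd^2$. Away from the axis, $ds_j$ converges smoothly to the differential of $\sqrt{x^2+y^2}$. Hence $s_j(p_t)\le Cd$ for bounded $t$ and large $j$, and by monotonicity the same bound holds closer to the axis. Letting $d\to0$ proves the last assertion.
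\end{proof}

\subsection{A two-point maximum principle}

By \eqref{eq:signs}, two points with the same normal lie in a common closed quadrant, on which $w$ is injective. We may therefore define
\[
\Phi(p,p')=\frac{|p-p'|}{|w(p)-w(p')|}\qquad\text{for }p\ne p',\ N(p)=N(p').
\]

\begin{proposition}\label{prop:two}
On every $M\in\cS$ we have $\Phi\le1$. If $\Phi(p,p')=1$, then $p-p'$ is a period of $M$.
\end{proposition}
\begin{proof}
The set $\{N(p)=N(p')\}$ is a complex curve in $M\times M$. Let $\zeta\mapsto(p(\zeta),p'(\zeta))$ parametrize a local branch, with $p\ne p'$ for $\zeta\ne0$, and put $Y=p-p'$. The vectors $\partial_\zeta p$ and $\partial_\zeta p'$ are multiples of the same null vector, because the oriented tangent planes agree. Thus $Y$ is harmonic and weakly conformal, with $dY\perp N$. Since $w(p)-w(p')$ is holomorphic,
\begin{equation}\label{eq:subharmonic}
\Delta\log\Phi=\Delta\log|Y|=\frac{|\nabla Y|^2\,(Y\cdot N)^2}{|Y|^4}\ge0\qquad\text{for }\zeta\ne0.
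\end{equation}

Suppose that $\log\Phi$ extends continuously to $\zeta=0$ and has a maximum there. Then it is constant, so either $Y$ is constant or $Y\cdot N\equiv0$. In the second case also $Y\cdot dN\equiv0$, whence $Y\equiv0$, which is impossible. Thus $Y$ is a nonzero constant, and hence a period of $M$. The cone $\bC$ is then invariant in the direction $Y$. It follows that $Y$ is vertical and that $\Phi\le1$ on the branch.

It remains to show that the supremum $S$ of $\Phi$ over all surfaces in $\cS$ is attained in this way if $1<S\le\infty$. Choose $M_j$ and $p_j,p_j'\in\overline Q_j$ with $\Phi(p_j,p_j')\to S$. Translate and dilate so that
\[
z(p_j)=0,\qquad\max\{|p_j|,\ |p_j-p_j'|,\ \rho_j(0)\}=1.
\]
Pass to a subsequence along which $M_j$ converges, $p_j\to p$ and $p_j'\to p'$.

Suppose that $M_j\to\bC$, so that $\rho_j(0)\to0$. By Lemma~\ref{lem:w}, $w_j$ converges to an isometry of a half-plane. If $p\ne p'$, this gives $S=1$. If $p=p'$, then $p$ is at distance one from the axis, and smooth convergence near $p$ again gives $S=1$.

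By Lemma~\ref{lem:closed}, we thus have $M_j\to M\in\cS$ and $w_j\to w$ smoothly. If $p\ne p'$, then $\Phi(p,p')=S$, as required. If $p=p'$, then $dN(p)=0$, so $p$ is off the axis and $S=1/|\nabla z(p)|$. In suitable coordinates at $p$ the Gauss map is $\zeta^l$ with $l\ge2$. On the branch $(\zeta,e^{2\pi i/l}\zeta)$, $\Phi$ tends to $1/|\nabla z(p)|=S$ as $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scherk}]
By Theorem~\ref{thm:mirror}, the curve $\partial Q$ is an infinite chain of halves of compact strictly convex curves, which lie alternately in the two mirrors and have their ends on the axis. Along each of them, $N$ turns monotonically from one vertical direction to the other. The ends $p,p'$ of two consecutive arcs thus have the same normal, and $\Phi(p,p')=1$. By Proposition~\ref{prop:two}, $M$ is invariant under the vertical translation by $P=|p-p'|$.

Let $g=(-N_x+iN_y)/(1\pm N_z)$, with the sign that makes $g$ meromorphic. As a function of $w$, $g^2$ is $P$-periodic and maps the upper half-plane into itself. Over one period of the real axis it covers $\R\cup\{\infty\}$ exactly once. As a function of $e^{2\pi iw/P}$, it has a removable singularity at $0$, with some value $\alpha$, and maps the unit disk conformally onto the upper half-plane. Therefore $(g^2-\alpha)/(g^2-\bar\alpha)$ is a constant multiple of $e^{2\pi iw/P}$, and
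\[
dw=\frac{2P\operatorname{Im}\alpha}{\pi}\,\frac{g\,dg}{(g^2-\alpha)(g^2-\bar\alpha)}.
\]
Since $N_z\to0$ as $s\to\infty$, we have $|\alpha|=1$. These are the Weierstrass data of a singly periodic Scherk surface.
\end{proof}

\section{A planar problem and catenoid rigidity}\label{sec:catenoid}

\begin{theorem}\label{thm:catenoid}
Every $M\in\cM_0$ is a catenoid.
\end{theorem}

\subsection{The harmonic function}

By Theorem~\ref{thm:mirror}, $M\cap\{z\ge0\}$ is the graph of a function $u=o(|\xi|)$ outside the holes. We recall the change of variables of~\cite{Traizet}. Put $W=\sqrt{1+|\nabla u|^2}$. Up to order and sign, the components of
\[
W^{-1}(I+\nabla u\otimes\nabla u)\,d\xi
\]
are the conjugates of $dx$ and $dy$ on $M$. This form is therefore closed, and it vanishes along the boundaries of the holes, where the conormal is vertical. It has a continuous primitive $F:\R^2\to\R^2$ that is constant on each hole.

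The matrix is positive, so $F$ is monotone. Hence $\Psi=\mathrm{id}+F$ is a homeomorphism of $\R^2$ with a $1$-Lipschitz inverse, and it translates each hole. Outside the holes, $d\Psi$ has the eigenvalue $1+W$ along $\nabla u$ and $1+1/W$ across it. Their ratio is $W$, so $\Psi$ is a conformal coordinate on the graph.

Let $K$ be the union of the translated holes, and put $U=u\circ\Psi^{-1}$, with $U=0$ on $K$. Then $U=o(|\xi|)$, and $U$ is positive and harmonic outside $K$. Since $(\nabla U)\circ\Psi=\nabla u/(1+W)$, its gradient on $\partial K$ is the outer unit normal of $K$. Thus $\Delta U=\lambda$, where $\lambda$ is arclength on $\partial K$.

Identify $\R^2$ with $\C$ and put $g=U_x-iU_y$. Then $\bar\partial g=\lambda/2$, and $g^2d\xi=-d\bar\xi$ along $\partial K$. Stokes' theorem gives
\begin{equation}\label{eq:stress}
\int g^2\,\bar\partial Y=-\int_K\partial Y\qquad\text{for }Y\in C_c^\infty(\C).
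\end{equation}

Write $T\nu(\xi)=\frac1{2\pi}\int(\xi-\zeta)^{-1}d\nu(\zeta)$. Let $\nu$ have finite logarithmic energy, and let $\psi\in C_c^\infty(\C)$. If $Y$ is the solution of $\bar\partial Y=\psi$ that vanishes at infinity, partial fractions give
\begin{equation}\label{eq:delort}
\int(T\nu)^2\psi=-\frac1{4\pi}\iint\frac{Y(\xi)-Y(\zeta)}{\xi-\zeta}\,d\nu\,d\nu.
\end{equation}
On a disk $S$, the function $H=g-T(\lambda|_S)$ is holomorphic. For $Y\in C_c^\infty(S)$, equation \eqref{eq:stress} therefore becomes
\begin{equation}\label{eq:force}
\int YH\,d\lambda+\frac1{4\pi}\iint_{S\times S}\frac{Y(\xi)-Y(\zeta)}{\xi-\zeta}\,d\lambda\,d\lambda=\int_K\partial Y.
\end{equation}

\subsection{Growth at infinity}

Let $R\,s(R)$ be the mean of $U$ on $\partial D_R$. It is nondecreasing, and $s(R)\to0$. Put
\[
U_R(\xi)=\frac{U(R\xi)}{R\,s(R)},\qquad g_R=2\partial U_R,\qquad\lambda_R=\Delta U_R,\qquad K_R=R^{-1}K.
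\]
The perimeter measure of $K_R$ is $s(R)\lambda_R$. Equations \eqref{eq:stress} and \eqref{eq:force} hold for these objects, with a factor $s(R)^{-2}$ on the right.

\begin{lemma}\label{lem:blowdown}
Every sequence $R\to\infty$ has a subsequence along which
\[
U_R\to V=a+|p\cdot\xi-b|\quad\text{in }L^1_{\rm loc},\qquad g_R^2\to\bar p^{\,2}\quad\text{in distributions},
\]
where $a\ge0$, $b\in\R$ and $p\in\R^2=\C$.
\end{lemma}
\begin{proof}
Assume first that $s(tR)\le Ct^{1/4}s(R)$ for all $t\ge1$. A subsequence of $U_R$ converges in $W^{1,1}_{\rm loc}$ to a subharmonic function with $0\le V\le C(1+|\xi|)^{5/4}$. The Laplacians and the circular means converge as well. Since $V$ is locally bounded, $\Delta V$ has locally finite logarithmic energy and no atoms.

The kernel in \eqref{eq:delort} is bounded, and it is continuous off the diagonal, which is a null set for $\Delta V\otimes\Delta V$. The holomorphic parts $H$ converge locally uniformly. Hence $g_R^2\to(2\partial V)^2$ in distributions.

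The perimeter of $K_R$ tends to zero locally, and $\partial K_R$ has points tending to $0$. The convex components of $K_R$ that meet a fixed disk $D$ therefore have diameters tending to zero. As $\Delta V$ has no atoms, their $\lambda_R$-masses tend to zero uniformly. The sum of these masses is bounded, so the isoperimetric inequality for each component gives $s(R)^{-2}|K_R\cap D|\to0$.

By \eqref{eq:stress}, $(2\partial V)^2$ is entire. By Caccioppoli's inequality its mean modulus on $D_t$ is $O(t^{1/2})$, so it is a constant $\bar p^{\,2}$. Thus $\nabla V=\pm p$ almost everywhere, and $V$ is a nonnegative convex function of $p\cdot\xi$. This gives the stated form. Moreover,
\begin{equation}\label{eq:ratio}
\frac{s(tR)}{s(R)}\longrightarrow s_V(t):=\frac1{2\pi}\int_{\partial D_1}\Big(\frac at+\Big|p\cdot\xi-\frac bt\Big|\Big)
\end{equation}
locally uniformly for $t>0$. The function $s_V$ is nonincreasing with limit $2|p|/\pi$, and it is strictly decreasing unless $a=b=0$.

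To remove the assumption, it suffices to show that $s(2R)\le2^{1/4}s(R)$ for large $R$. If this fails along a sequence, replace $R$ by $2^lR$, where $l$ maximizes $2^{-l/4}s(2^lR)$ over $l\ge0$. Then $l\ge1$. The new sequence satisfies the assumption and $s(R/2)\le2^{-1/4}s(R)$, contrary to \eqref{eq:ratio}.
\end{proof}

\begin{lemma}\label{lem:noholes}
If $p\ne0$ in Lemma~\ref{lem:blowdown}, each compact subset of $\{p\cdot\xi\ne b\}$ is eventually disjoint from $K_R$.
\end{lemma}
\begin{proof}
Let $S_l$ be concentric disks of radii $(1+2^{-l})d$ such that $\overline S_0$ avoids the line $p\cdot\xi=b$. Put $\mu_l=\lambda_R(S_l)$ and $H_l=g_R-T(\lambda_R|_{S_l})$. Then $\mu_0\to0$, and $H_0$ tends uniformly on $S_1$ to a nonzero constant. On $S_{l+1}$,
\[
|H_l-H_0|\le C\sum_{i<l}2^i\mu_i.
\]
The relative isoperimetric inequality gives $s(R)^{-2}|K_R\cap S_l|\le C\mu_l^2$. Apply \eqref{eq:force} on $S_l$, with a cutoff $Y\ge0$ supported in $S_{l+1}$ and equal to one on $S_{l+2}$. As long as $\sum_{i<l}2^i\mu_i$ is small, we obtain
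\[
\mu_{l+2}\le C2^l\mu_l^2.
\]
For small $\mu_0$, induction gives $\mu_{2l}\le16^{-l}\mu_0$, and the sums stay below $C\mu_0$. Thus $\partial K_R$ avoids the disk of radius $d$. The components of $K_R$ are small, so $K_R$ avoids it too.
\end{proof}

\begin{proposition}\label{prop:growth}
$\lambda(D_R)=O(R^{1/4})$ as $R\to\infty$.
\end{proposition}
\begin{proof}
Choose a smooth nonincreasing $\chi$, constant on $[0,1]$ and zero on $[4,\infty)$, with $\int_\C\chi(|\xi|^2)=1$. Put
\[
I(R)=R^{-2}\int g^2\,\chi(|\xi|^2/R^2),\qquad\beta(R)=\frac{2|I(R)|^{1/2}}{\pi s(R)}.
\]
Along a subsequence as in Lemma~\ref{lem:blowdown}, $\beta(tR)\to2|p|/(\pi s_V(t))$ uniformly for $1\le t\le2$. This limit is identically $0$, or identically $1$, or strictly increasing with values in $(0,1)$.

Consequently, for each $\beta_0\in(0,1)$ and all large $R$, the inequality $\beta(R)\ge\beta_0$ implies $\beta(2R)\ge\beta_0$. If $\beta$ does not tend to zero, it therefore has a positive limit along some sequence $2^lR_0$. By the three alternatives above, this limit is $1$, and $\beta(R)\to1$ as $R\to\infty$.

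Suppose that this happens. Then every limit $V$ has the form $|p\cdot\xi|$ with $p\ne0$. Taking $Y=\bar\xi\,\chi(|\xi|^2/R^2)$ in \eqref{eq:stress} gives
\begin{equation}\label{eq:sign}
RI'(R)=2R^{-4}\int_K(-\bar\xi^{\,2})\,\big|\chi'(|\xi|^2/R^2)\big|.
\end{equation}
By Lemma~\ref{lem:noholes}, the directions of the points of $K$ with $R\le|\xi|\le2R$ approach $\pm ip$. The argument of $-\bar\xi^{\,2}$ thus approaches that of $\bar p^{\,2}$, and so does the argument of $I(R)$. Hence $|I|$ is positive and nondecreasing for large $R$. This contradicts $|I(R)|\le Cs(R)^2\to0$.

Therefore $\beta\to0$, every limit $V$ is constant, and $s(2R)/s(R)\to1/2$. It follows that $R\,s(R)=O(R^{1/4})$, and Jensen's formula completes the proof.
\end{proof}

\subsection{The shape of the holes}

The remaining argument follows~\cite[Section~8.3]{Bi}.

\begin{proof}[Proof of Theorem~\ref{thm:catenoid}]
By Proposition~\ref{prop:growth},
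\begin{equation}\label{eq:tail}
\int\frac{d\lambda(\xi)}{R+|\xi|}=O(R^{-3/4}).
\end{equation}
Thus $g-T\lambda$ is entire. Its mean modulus on $D_R$ tends to zero, by \eqref{eq:tail} and Caccioppoli's inequality for $U$. Hence \eqref{eq:force} holds with $S=\C$ and $H=0$. It involves only the values of $Y$ near $K$.

Suppose that $K$ is unbounded. The lines that separate a fixed point of $K$ from a point of $K$ at distance $R$ have invariant measure comparable to $R$. By Crofton's formula and \eqref{eq:tail}, those among them that meet $\partial K$ have measure at most
\[
C\int\min\{1,R/|\xi|\}\,d\lambda=O(R^{1/4}).
\]
Some line therefore avoids $K$ and has points of $K$ on both sides. Take it to be $x=0$, and let $\lambda_\pm$ be the restrictions of $\lambda$ to $\{\pm x>0\}$.

Put $\chi_R=\chi(|\xi|^2/R^2)$ and use $Y=\chi_R\mathbf 1_{\{x>0\}}$ in \eqref{eq:force}. The right side has nonpositive real part, so
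\[
2\iint\chi_R(\xi)\operatorname{Re}\frac1{\xi-\zeta}\,d\lambda_+(\xi)\,d\lambda_-(\zeta)\le\iint\frac{|\chi_R(\xi)-\chi_R(\zeta)|}{|\xi-\zeta|}\,d\lambda_+\,d\lambda_+.
\]
By Proposition~\ref{prop:growth} and \eqref{eq:tail}, the last integral is $O(R^{-1/2})$. The left side is nondecreasing in $R$ and eventually positive, a contradiction.

Thus $K$ is compact, and we may take $Y=\xi$ near $K$. This gives $\lambda(\C)^2=4\pi|K|$, so $K$ is a disk by the isoperimetric inequality. Hence $M$ meets a plane orthogonally along a circle. By uniqueness in the Bj\"orling problem, $M$ is a catenoid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One side $\Omega$ of $M$ has volume density at most $1/2$ at infinity, so $(M,\Omega)\in\cM_k$ for some $k\in[0,1]$. Apply Theorem~\ref{thm:scherk} if $k>0$, and Theorem~\ref{thm:catenoid} if $k=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Allard} W.~K.~Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.
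\bibitem{Bi} Y.~Bi, \emph{Minimal surfaces with density two at infinity}, preprint, 2026, arXiv:2611.08212.
\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.
\bibitem{Brendle} S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.
\bibitem{Brock} F.~Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. \textbf{172} (1995), 25--48.
\bibitem{Delort} J.-M.~Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. \textbf{4} (1991), 553--586.
\bibitem{EWW} T.~Ekholm, B.~White, and D.~Wienholtz, \emph{Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$}, Ann. of Math. (2) \textbf{155} (2002), 209--234.
\bibitem{KKS} N.~J.~Korevaar, R.~Kusner, and B.~Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.
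\bibitem{Meeks} W.~H.~Meeks III, \emph{Geometric results in classical minimal surface theory}, Surv. Differ. Geom. \textbf{8} (2003), 269--306.
\bibitem{MW} W.~H.~Meeks III and M.~Wolf, \emph{Minimal surfaces with the area growth of two planes: the case of infinite symmetry}, J. Amer. Math. Soc. \textbf{20} (2007), 441--465.
\bibitem{RT} H.~Rosenberg and \'E.~Toubiana, \emph{Complete minimal surfaces and minimal herissons}, J. Differential Geom. \textbf{28} (1988), 115--132.
\bibitem{Schoen} R.~M.~Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. \textbf{18} (1983), 791--809.
\bibitem{Simon} L.~Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, Canberra, 1983.
\bibitem{Traizet} M.~Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. \textbf{24} (2014), 690--720.
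\bibitem{White} B.~White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. \textbf{148} (2009), 41--62.
\end{thebibliography}
\end{document}
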